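\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\B}{\mathbb{B}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cont}{\operatorname{Cont}}
\newcommand{\Cnvg}[1]{\operatorname{Cnvg}(#1)}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\dimtop}{\dim_{\mathrm{top}}}

\title[Convergent tropical power series]{Convergent tropical power series:\\ A short computation of the continuous spectrum}
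\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Friedenberg and Mincheva determined the continuous spectrum of the semiring of tropical power series that converge at a prime congruence. We give a short proof of their theorem from the definitions, modeled on the fact that a linear map is continuous exactly when it is bounded. The proof needs no Hahn embeddings, maximal primes or closures of congruences, and it applies to every commutative monoid of exponents. We also recover the geometric form of the theorem and sharpen the accompanying dimension bounds to a formula.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Context of this work}

The prime congruences of Jo\'o and Mincheva \cite{JM18a} play the part for idempotent semirings that valuations play for rings. Following Huber \cite{Hub93}, Friedenberg and Mincheva \cite{FM22} attach to a topological idempotent semiring $A$ its space $\Cont A$ of continuous primes, as a first step towards tropical adic spaces. Their central example is the semiring $\Cnvg{P}$ of power series convergent at a prime $P$, and their main theorem identifies the points of its continuous spectrum.

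Topological semirings were used earlier by Macpherson \cite{Mac20} to study non-archimedean skeleta. More recently, primes on tropical monoid algebras have been described by flags \cite{FM23}, \cite{Tan26} and by B\'ezout domains \cite{Mer26}, and spaces of primes have been given structure sheaves \cite{Son26}. For the theorem on $\Cnvg{P}$, the only proof known to us is the original one.

\subsection{Results and method}

Let $S\neq\B$ be a sub-semifield of the tropical semifield $\T$ and let $M$ be a commutative monoid. A prime $P$ on $S[M]$ gives a homomorphism $|\cdot|_P$ to a totally ordered semifield $\kappa(P)$. The primes that are continuous on $S$ form the set $\Cont_S S[M]$, and those that moreover send no nonzero element to zero form $\Cont_S^\circ S[M]$. Full definitions are in Sections~\ref{sec:prelim} and~\ref{sec:cnvg}.

\begin{theorem}[Theorem~\ref{thm:main}]\label{thm:intro}
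Let $P\in\Cont_S^\circ S[M]$. Restriction to $S[M]$ maps $\Cont(\Cnvg{P})$ bijectively onto the set of $P'\in\Cont_S S[M]$ with the following property:
\[
\text{there is } c\in S^\times \text{ such that } |m|_{P'}\leq c\,|m|_P \text{ for all terms } m\in S[M]. \tag{$*$}
\]
\end{theorem}

For toric $M$ this is \cite[Theorem~7.5]{FM22}, where the two sides of $(*)$ are compared through a joint Hahn embedding of $\kappa(P)$ and $\kappa(P')$. We allow any \emph{common extension}, meaning a totally ordered semifield with embeddings of $\kappa(P)$ and $\kappa(P')$ that agree on $S$.

The original proof uses a refinement of Hahn's embedding theorem to find the maximal continuous prime above $P$. It shows that passing to this prime changes neither $\Cnvg{P}$, nor its topology, nor property $(*)$, and it then studies the closure of $P'$ in $\Cnvg{P}^2$. We replace these steps by two observations.

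(1) Property $(*)$ says that $|\cdot|_{P'}$ is \emph{bounded} with respect to the norm $|\cdot|_P$. It therefore follows from continuity at $0$ by rescaling, whatever the ranks of $P$ and $P'$.

(2) The distance between two series $f$ and $g$ is the least norm of a series $h$ with $f+h=g+h$. Homomorphisms preserve this equation, so it can stand in for the missing difference $f-g$. It shows at once that bounded homomorphisms are continuous, and also that the semiring operations are.

The rescaling in (1) is the classical argument for linear maps over a non-archimedean field \cite[\S3]{Sch02}. Observation (2) is a variant of \cite[Remark~5.1]{FM22}, which appears there as motivation for the metric. As in \cite[Proposition~7.11 and Lemma~7.14]{FM22}, we extend a prime to series by taking leading terms. Injectivity comes from the usual density argument for continuous valuations on a completion; compare \cite{Hub93}.

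Now let $M=\sigma^\vee\cap\Lambda$ be toric. Each $P'\in\Cont_S S[M]$ lies over a point $\Phi(P')$ of the tropical toric variety $N_\R(\sigma)=\Hom(M,\T)$. Theorem~\ref{thm:geom} recovers the geometric form of the result \cite[Theorem~7.22]{FM22}, namely that $(*)$ holds exactly when $\Phi(P')\in\Phi(P)+_\R\bar\sigma$. From this we compute the maximal length of a chain in $\Cont(\Cnvg{P})$.

\begin{theorem}[Theorem~\ref{thm:dim}]
If $M=\sigma^\vee\cap\Lambda$ is toric and $P\in\Cont_S^\circ S[M]$, then
\[
\dimtop\Cnvg{P}=\dim\sigma+\rk\{u\in\Lambda\cap\sigma^\perp:\Phi(P)(u)\in S^\times\}.
\]
\end{theorem}

This formula implies the dimension inequalities of \cite[Theorem~8.5]{FM22}. We take our definitions from \cite{FM22}, but none of its results enter our proofs.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:cnvg} shows that $\Cnvg{P}$ is a topological semiring. Section~\ref{sec:main} opens with the proof of Theorem~\ref{thm:intro} and then turns to its geometric form. Section~\ref{sec:dim} treats dimension. Appendix~\ref{app} records an elementary construction of a common extension.

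\section{Preliminaries}\label{sec:prelim}

Semirings are commutative and additively idempotent, with $0\neq1$. They are ordered by setting $a\leq b$ when $a+b=b$, so homomorphisms preserve order, and in a totally ordered semiring the sum is the maximum. We write $\B=\{0,1\}$ and use the multiplicative model $\T=([0,\infty),\max,\cdot)$. Throughout, we fix a sub-semifield $S\neq\B$ of $\T$ and an element $\eps\in S$ with $0<\eps<1$.

Every totally ordered semifield $K\neq\B$ carries the \emph{Huber topology}: the nonzero points are isolated, and the intervals $[0,\gamma]$ with $\gamma\in K^\times$ form a neighborhood base at $0$.

A proper congruence $P$ on a semiring $A$ is \emph{prime} when $A/P$ is totally ordered and cancellative. We write $\kappa(P)$ for the semifield of fractions of $A/P$ and $|\cdot|_P:A\to\kappa(P)$ for the natural map.

\begin{definition}
For a topological semiring $A$, the set $\Cont A$ consists of the primes $P$ such that $\kappa(P)\neq\B$ and $|\cdot|_P$ is continuous. For an $S$-algebra $A$, the set $\Cont_S A$ consists of the primes $P$ such that $\kappa(P)\neq\B$ and $S\to\kappa(P)$ is continuous. Its subset $\Cont_S^\circ A$ is given by requiring $|f|_P\neq0$ for all $f\neq0$.
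\end{definition}

We use the following form of the continuity criterion in \cite[\S3]{FM22}.

\begin{lemma}\label{lem:scale}
A prime $P$ on an $S$-algebra $A$ lies in $\Cont_S A$ if and only if every $\gamma\in\kappa(P)^\times$ satisfies
\begin{equation}\label{eq:scale}
\eps^{n+1}<\gamma\leq\eps^n\quad\text{for some } n\in\Z,
\end{equation}
where $\eps$ stands for $|\eps|_P$. In this case $S\to\kappa(P)$ is injective.
\end{lemma}

\begin{proof}
Continuity on $S$ only needs checking at $0$, where the intervals $[0,\eps^n]$ form a neighborhood base. So it means that each $\gamma\in\kappa(P)^\times$ is at least some power of $|\eps|_P$. If this holds and $\kappa(P)\neq\B$, then taking $\gamma<1$ gives $|\eps|_P<1$. Applying it to $\gamma$ and $\gamma^{-1}$ then gives a largest $n$ with $\gamma\leq|\eps|_P^n$. Conversely, \eqref{eq:scale} implies both continuity and $0<|\eps|_P<1$. Finally, each $s<1$ in $S^\times$ has a positive power below $\eps$, so $|s|_P<1$, which gives injectivity.
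\end{proof}

For such $P$ we regard $S$ as a sub-semifield of $\kappa(P)$. By \eqref{eq:scale}, elements of $S^\times$ become arbitrarily small and arbitrarily large in $\kappa(P)^\times$. The criterion passes to sub-semifields containing $S$. Hence, if $B$ is a topological $S$-algebra, restriction to an $S$-subalgebra $A$ gives a map $\Cont B\to\Cont_S A$.

\section{The topological semiring $\Cnvg{P}$}\label{sec:cnvg}

Let $M$ be a commutative monoid. A \emph{term} is an expression $a\chi^u$ with $a\in S$ and $u\in M$. A \emph{series} is a formal sum $f=\sum_{u\in M}f_u\chi^u$ of terms. Series are added coefficientwise, and those with finite support form $S[M]$.

\begin{definition}
Let $P\in\Cont_S S[M]$. Call a family in $\kappa(P)$ \emph{null} if, for each $s\in S^\times$, only finitely many of its members exceed $s$. The set $\Cnvg{P}$ consists of the series $f$ for which $(|f_u\chi^u|_P)_{u\in M}$ is null. A nonempty null family has a maximum, so for such $f$ we may put
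\[
|f|_P=\max_{u\in M}|f_u\chi^u|_P\in S[M]/P.
\]
\end{definition}

In \cite{FM22} the terms are tested against all nonzero elements of $S[M]/P$, which is equivalent by \eqref{eq:scale}. From now on we fix $P\in\Cont_S^\circ S[M]$.

\begin{lemma}\label{lem:semiring}
The product $(fg)_u=\max_{v+w=u}f_vg_w$ makes $\Cnvg{P}$ a semiring. If $P'\in\Cont_S S[M]$ and $\Cnvg{P}\subseteq\Cnvg{P'}$, then $|\cdot|_{P'}:\Cnvg{P}\to\kappa(P')$ is a homomorphism.
\end{lemma}

\begin{proof}
Let $f,g\in\Cnvg{P}$. Each term of $f+g$ is the larger of the corresponding terms of $f$ and $g$, which settles both claims for sums.

Consider the products $mm'$ of a term of $f$ and a term of $g$, indexed by $M\times M$. Choose $b\in S^\times$ above $|f|_P$ and $|g|_P$. Since $|mm'|_P>s$ forces $|m|_P,|m'|_P>s/b$, the values $|mm'|_P$ form a null family. Among the products with a given exponent $u$, one therefore has the greatest value. It also has the greatest coefficient, because $|\chi^u|_P\neq0$. So $fg$ exists, and it lies in $\Cnvg{P}$ because its terms are a subfamily of the products $mm'$. Each product $mm'$ is also at most some term of $fg$, whence
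\[
|fg|_{P'}=\max_{m,m'}|m|_{P'}|m'|_{P'}=|f|_{P'}|g|_{P'}.
\]
The semiring axioms hold coefficientwise, as multiplication in $S$ distributes over maxima.
\end{proof}

The metric of \cite{FM22} on $\Cnvg{P}$ is
\[
d_P(f,g)=\Big|\sum_{f_u\neq g_u}(f_u+g_u)\chi^u\Big|_P.
\]
In its topology, the balls $\{g:d_P(f,g)\leq s\}$ with $s\in S^\times$ form a neighborhood base at $f$. Each such ball contains a finite partial sum of $f$, namely the sum of the terms $m$ of $f$ with $|m|_P>s$.

\begin{lemma}\label{lem:metric}
The distance $d_P(f,g)$ is the least value of $|h|_P$ over all $h\in\Cnvg{P}$ with $f+h=g+h$.
\end{lemma}

\begin{proof}
The equation holds exactly when $h_u\geq f_u+g_u$ for every $u$ with $f_u\neq g_u$.
\end{proof}

\begin{coro}
The function $d_P$ is an ultrametric that makes $\Cnvg{P}$ a topological $S$-algebra.
\end{coro}

\begin{proof}
If $f+h=f'+h$ and $f'+h'=f''+h'$, then $f+h+h'=f''+h+h'$. By Lemma~\ref{lem:metric}, this gives the ultrametric inequality. Adding $g$ to the equation $f+h=f'+h$, or multiplying it by $g$, gives
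\[
d_P(f+g,f'+g)\leq d_P(f,f'),\qquad d_P(fg,f'g)\leq d_P(f,f')\,|g|_P.
\]
Since $|g|_P=d_P(g,0)$ is bounded on balls, changing one argument at a time shows that both operations are jointly continuous. The map $S\to\Cnvg{P}$ is continuous because $d_P(s,0)=s$.
\end{proof}

\section{Description of $\Cont(\Cnvg{P})$}\label{sec:main}

We keep $M$ arbitrary and write $\iota^*:\Cont(\Cnvg{P})\to\Cont_S S[M]$ for restriction.

\begin{theorem}\label{thm:main}
The map $\iota^*$ is injective, and $\iota^*Q_1\subseteq\iota^*Q_2$ if and only if $Q_1\subseteq Q_2$. For $P'\in\Cont_S S[M]$ and any common extension $K$ of $\kappa(P)$ and $\kappa(P')$, the following are equivalent.
\begin{enumerate}
\item[(a)] $P'$ lies in the image of $\iota^*$.
\item[(b)] There is $c\in S^\times$ such that $|m|_{P'}\leq c$ for all terms $m$ with $|m|_P\leq1$.
\item[(c)] Property $(*)$ holds in $K$.
\end{enumerate}
\end{theorem}

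\begin{proof}
Let $Q\in\Cont(\Cnvg{P})$ and $f\in\Cnvg{P}$. Every term $m$ of $f$ satisfies $m\leq f$, so $|m|_Q\leq|f|_Q$. If $|f|_Q\neq0$, then $|f|_Q$ is isolated in $\kappa(Q)$, so by continuity it is also the value of a finite partial sum of $f$. Whether or not $|f|_Q$ vanishes, we get
\[
|f|_Q=\max_{u\in M}|f_u\chi^u|_Q.
\]
Thus $|f|_Q\leq|g|_Q$ exactly when, for each term $m$ of $f$, there is a term $m'$ of $g$ with $(m+m',m')\in\iota^*Q$. This proves the first sentence.

\smallskip
(a)$\Rightarrow$(b). Let $P'=\iota^*Q$. Continuity at $0$ gives $s\in S^\times$ such that $|f|_P\leq s$ implies $|f|_Q\leq1$. Taking $f=sm$ gives (b) with $c=s^{-1}$.

\smallskip
(b)$\Rightarrow$(a). For $s\in S^\times$ and a term $h$, applying (b) to $s^{-1}h$ gives
\begin{equation}\label{eq:bounded}
|h|_P\leq s\quad\Longrightarrow\quad|h|_{P'}\leq cs.
\end{equation}
Hence $\Cnvg{P}\subseteq\Cnvg{P'}$, and \eqref{eq:bounded} holds for all $h\in\Cnvg{P}$. By Lemma~\ref{lem:semiring}, $|\cdot|_{P'}$ is a homomorphism from $\Cnvg{P}$ onto $S[M]/P'$. Its congruence-kernel is a prime that restricts to $P'$ and has residue semifield $\kappa(P')$, so only continuity remains. If $d_P(f,g)\leq s$, then Lemma~\ref{lem:metric} and \eqref{eq:bounded} give $h$ with
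\[
|f|_{P'}+|h|_{P'}=|g|_{P'}+|h|_{P'}\qquad\text{and}\qquad|h|_{P'}\leq cs.
\]
So $|f|_{P'}$ and $|g|_{P'}$ are either equal or both at most $cs$. As $cs$ can be made arbitrarily small, $|\cdot|_{P'}$ is continuous for the Huber topology.

\smallskip
(b)$\Leftrightarrow$(c). Clearly (c) implies (b). Assume (b) and let $m$ be a nonzero term. By \eqref{eq:scale} there is $n$ with $\eps^{n+1}<|m|_P\leq\eps^n$. Then \eqref{eq:bounded} gives $|m|_{P'}\leq c\eps^n\leq c\eps^{-1}|m|_P$.
\end{proof}

This completes the proof of Theorem~\ref{thm:intro}. The rest of the paper draws consequences from it.

\subsection{Geometric description of $\Cont(\Cnvg{P})$}

To pass from primes to real points we use H\"older's theorem, which says that every archimedean totally ordered group has an order-preserving embedding into $\R$ \cite[Chapter~IV]{Fuc63}.

\begin{lemma}\label{lem:rho}
Let $K\supseteq S$ be a totally ordered semifield whose nonzero elements all satisfy \eqref{eq:scale}. There is a unique $S$-algebra homomorphism $\rho:K\to\T$.
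\end{lemma}

\begin{proof}
The set $E=\{\gamma\in K^\times:\gamma^k>\eps\text{ for all }k\in\Z\}$ is a convex subgroup not containing $\eps$. Every element of $K^\times$ outside $E$ has a power that is at most $\eps$, so $K^\times/E$ is archimedean by \eqref{eq:scale}. H\"older's theorem gives a homomorphism $\rho:K\to\T$, which we normalize so that $\rho(\eps)=\eps$. For any homomorphism fixing $\eps$ and any $k\geq1$,
\[
\eps^{n+1}<\gamma^k\leq\eps^n\quad\Longrightarrow\quad\eps^{(n+1)/k}\leq\rho(\gamma)\leq\eps^{n/k}.
\]
Letting $k$ grow shows that $\rho$ is unique and that it fixes $S$.
\end{proof}

Let $\Hom(M,\T)$ be the set of monoid maps $M\to([0,\infty),\cdot)$, and define
\[
\Phi:\Cont_S S[M]\to\Hom(M,\T),\qquad\Phi(P')(u)=\rho(|\chi^u|_{P'}).
\]
By the uniqueness of $\rho$, this is the map $\Phi$ of \cite[\S7.1]{FM22}.

We recall the toric notation. Let $\Lambda$ be a lattice with dual $N$, let $\sigma\subseteq N_\R$ be a strongly convex rational polyhedral cone, and put $\sigma^\vee=\{u\in\Lambda_\R:\langle v,u\rangle\leq0\text{ for all }v\in\sigma\}$. The monoid $M=\sigma^\vee\cap\Lambda$ is called \emph{toric}; it generates $\Lambda$. The space $N_\R(\sigma)=\Hom(M,\T)$ has the topology of pointwise convergence of real functions, and its pointwise product is written $+_\R$. It contains $N_\R$ through $v\mapsto\exp\langle v,\cdot\rangle$, and $\bar\sigma$ denotes the closure of $\sigma$ in it.

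\begin{theorem}\label{thm:geom}
The conditions of Theorem~\ref{thm:main} are equivalent to each of the following.
\begin{enumerate}
\item[(d)] $\Phi(P')(u)\leq\Phi(P)(u)$ for all $u\in M$.
\item[(e)] $|m|_{P'}\leq c|m|_P$ in $K$ for all terms $m$ and all $c\in S$ with $c>1$.
\end{enumerate}
For toric $M$ they are also equivalent to $\Phi(P')\in\Phi(P)+_\R\bar\sigma$.
\end{theorem}

\begin{proof}
Replace $K$ by the sub-semifield of products $\gamma\gamma'$ with $\gamma\in\kappa(P)$ and $\gamma'\in\kappa(P')$. Then Lemma~\ref{lem:rho} gives $\rho:K\to\T$, and this restricts to the maps $\rho$ of both residue semifields. To get (d) from (c), apply $\rho$ to $(*)$ with $m=\chi^{ku}$, take $k$th roots and let $k\to\infty$. If (d) holds, then for $m\neq0$ and $c>1$ we have $\rho(|m|_{P'})\leq\rho(|m|_P)<\rho(c|m|_P)$, which gives (e). Clearly (e) implies (c).

Since $\Phi(P)$ vanishes nowhere, the last claim reduces to the fact that $\bar\sigma$ is the set of $w\in N_\R(\sigma)$ with values in $[0,1]$; compare \cite[Proposition~3.19]{Rab12}. We check it using cone duality \cite[\S1.2]{Ful93}. This set is closed and contains $\sigma$. Conversely, such a $w$ is nonzero exactly on $M\cap\tau^\perp$ for some face $\tau$ of $\sigma$. There it equals $\exp\langle v,\cdot\rangle$ for some $v\in(\sigma^\vee\cap\tau^\perp)^\vee=\sigma+\operatorname{span}\tau$, and we may take $v\in\sigma$. For $v'$ in the relative interior of $\tau$, the points $v+kv'\in\sigma$ converge to $w$.
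\end{proof}

\begin{example}
If $M$ is a group, then (d) says that $\Phi(P')=\Phi(P)$, so $\Cont(\Cnvg{P})$ is a fiber of $\Phi$. If $M=\N^n$, it is the preimage of the polydisc $\prod_i[0,r_i]\subseteq\T^n$, where $(r_1,\ldots,r_n)=\Phi(P)$.
\end{example}

\section{The dimension of $\Cnvg{P}$}\label{sec:dim}

In this section $M=\sigma^\vee\cap\Lambda$ is toric. The length of a chain is its number of strict inclusions. We write $\dim_S A$ and $\dimtop A$ for the suprema of the lengths of chains in $\Cont_S A$ and $\Cont A$, respectively.

For $w\in N_\R(\sigma)$, let $\Lambda_w$ be the subgroup of $\Lambda$ generated by $\{u\in M:w(u)\neq0\}$. Then $w$ induces a group homomorphism $\Lambda_w\to\T^\times$, and we put
\[
R_w=\{u\in\Lambda_w:w(u)\in S^\times\}.
\]

\begin{theorem}\label{thm:dim}
Let $\omega=\Phi(P)$ and $L=\Lambda\cap\sigma^\perp$. Then $\dim_S S[M]=\rk\Lambda$ and
\[
\dimtop\Cnvg{P}=\dim\sigma+\rk(L\cap R_\omega).
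\]
\end{theorem}

The first equality is known from \cite{JM18b} and \cite[\S8]{FM22}. We derive both from a lemma that adapts the rank count and the lexicographic refinements in the proof of \cite[Proposition~8.9]{FM22}.

\begin{lemma}\label{lem:chains}
Every chain in $\Cont_S S[M]$ lies in a fiber of $\Phi$. Chains in $\Phi^{-1}(w)$ have length at most $\rk R_w$, and this bound is attained if $w\in N_\R$.
\end{lemma}

\begin{proof}
Let $P_1\subseteq P_2$. If $|f|_{P_1}\neq0$, then $|f|_{P_1}\geq s$ for some $s\in S^\times$, so $|f|_{P_2}\geq s$. The quotient map therefore extends to an $S$-algebra homomorphism $\pi:\kappa(P_1)\to\kappa(P_2)$. By uniqueness $\rho\circ\pi=\rho$, so $\Phi(P_1)=\Phi(P_2)$.

Let $\Phi(P')=w$, and extend $u\mapsto|\chi^u|_{P'}$ multiplicatively to $\Lambda_w$. Every element of $\kappa(P')^\times$ has the form $a|\chi^u|_{P'}$ with $a\in S^\times$ and $u\in\Lambda_w$. Hence $u\mapsto|\chi^u|_{P'}/w(u)$ maps $R_w$ onto the torsion-free group $E(P')=\rho^{-1}(1)$. For $P_1\subsetneq P_2$ in this fiber, it follows that $\pi$ maps $E(P_1)$ onto $E(P_2)$. The kernel $\pi^{-1}(1)\subseteq E(P_1)$ is nontrivial, so $\rk E(P_2)<\rk E(P_1)\leq\rk R_w$. This gives the bound.

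Now let $w\in N_\R$ and $r=\rk R_w$. Choose $v_1,\ldots,v_r\in N$ whose restrictions to $R_w$ are linearly independent. For $0\leq j\leq r$, the rule
\[
a\chi^u\longmapsto\big(a\,w(u),\langle v_1,u\rangle,\ldots,\langle v_j,u\rangle\big)\qquad(a\neq0)
\]
defines a homomorphism from $S[M]$ to the semifield whose unit group is the lexicographic product $\T^\times\times\Z^j$. Its congruence-kernel $P_j$ lies in $\Cont_S S[M]$ by Lemma~\ref{lem:scale}, and $\Phi(P_j)=w$. The inclusions $P_0\supseteq\cdots\supseteq P_r$ are strict because $\rk E(P_j)=j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dim}]
The constant map $w=1$ has $R_w=\Lambda$, so Lemma~\ref{lem:chains} gives the first equality.

By Theorems~\ref{thm:main} and~\ref{thm:geom}, chains in $\Cont(\Cnvg{P})$ correspond to chains in the fibers $\Phi^{-1}(w)$ with $w\leq\omega$ on $M$. Such a $w$ agrees with $\omega$ on the group $L\subseteq M$, so $L\cap R_w=L\cap R_\omega$ and
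\[
\rk R_w\leq\rk(\Lambda/L)+\rk(L\cap R_\omega)=\dim\sigma+\rk(L\cap R_\omega).
\]
By Lemma~\ref{lem:chains}, it remains to achieve equality with $w\in N_\R$. Lift a basis of $\Lambda/L$ to $u_1,\ldots,u_k\in\Lambda$. These are linear coordinates on the span of $\sigma$, in which $\sigma$ has nonempty interior. So for some $v\in\sigma$, each number $\omega(u_i)\exp\langle v,u_i\rangle$ is a rational power of $\eps$. For $w=\omega+_\R v$, the group $R_w$ then contains a positive multiple of each $u_i$, and equality holds.
\end{proof}

\begin{coro}[{\cite[Theorem~8.5 and Corollary~8.8]{FM22}}]
With $r=\rk(\kappa(P)^\times/S^\times)$,
\[
\max\{r,\dimtop\Cnvg{P}\}\leq\dim_S S[M]\leq r+\dimtop\Cnvg{P}.
\]
If $S=\T$, then $\dimtop\Cnvg{P}=\dim_S S[M]$.
\end{coro}

\begin{proof}
The map $\Lambda\to\kappa(P)^\times/S^\times$ is surjective and its kernel lies in $R_\omega$. Therefore
\[
\rk\Lambda\geq r\geq\rk(\Lambda/R_\omega)\geq\rk\big(L/(L\cap R_\omega)\big)=\rk\Lambda-\dimtop\Cnvg{P}\geq0.
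\]
If $S=\T$, then $R_\omega=\Lambda$.
\end{proof}

\appendix
\section{Common extensions of residue semifields}\label{app}

For completeness, we show that $\kappa(P)$ and $\kappa(P')$ have a common extension for all $P,P'\in\Cont_S S[M]$. The construction uses only Lemma~\ref{lem:rho} and a standard splitting argument.

Let $E=\rho^{-1}(1)\subseteq\kappa(P)^\times$, and let $V=E\otimes\Q$ be its ordered divisible hull. Since $S^\times\cap E$ is trivial and $V$ is divisible, there is a homomorphism $\theta:\kappa(P)^\times\to V$ that vanishes on $S^\times$ and is the inclusion on $E$. If $\gamma>1$, then either $\rho(\gamma)>1$, or $\gamma\in E$ and $\theta(\gamma)>0$. So $(\rho,\theta)$ is an order-preserving embedding into the lexicographic product $\T^\times\times V$, and it sends $s\in S^\times$ to $(s,0)$. Define $V'$ in the same way for $P'$. The semifield whose unit group is the lexicographic product $\T^\times\times V\times V'$ is then a common extension.

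\begin{thebibliography}{JM18b}

\bibitem[FM22]{FM22}
N.~Friedenberg and K.~Mincheva, \emph{Tropical adic spaces I: The continuous spectrum of a topological semiring}, arXiv:2209.15116.

\bibitem[FM23]{FM23}
N.~Friedenberg and K.~Mincheva, \emph{Geometric interpretation of valuated term (pre)orders}, arXiv:2306.05538.

\bibitem[Fuc63]{Fuc63}
L.~Fuchs, \emph{Partially ordered algebraic systems}, Pergamon Press, 1963.

\bibitem[Ful93]{Ful93}
W.~Fulton, \emph{Introduction to toric varieties}, Ann. of Math. Stud. 131, Princeton University Press, 1993.

\bibitem[Hub93]{Hub93}
R.~Huber, \emph{Continuous valuations}, Math. Z. \textbf{212} (1993), 455--477.

\bibitem[JM18a]{JM18a}
D.~Jo\'o and K.~Mincheva, \emph{Prime congruences of additively idempotent semirings and a Nullstellensatz for tropical polynomials}, Selecta Math. (N.S.) \textbf{24} (2018), 2207--2233.

\bibitem[JM18b]{JM18b}
D.~Jo\'o and K.~Mincheva, \emph{On the dimension of polynomial semirings}, J. Algebra \textbf{507} (2018), 103--119.

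\bibitem[Mac20]{Mac20}
A.~W.~Macpherson, \emph{Skeleta in non-Archimedean and tropical geometry}, Ann. Fac. Sci. Toulouse Math. (6) \textbf{29} (2020), 431--506.

\bibitem[Mer26]{Mer26}
S.~Mereta, \emph{The geometry of tropical monoid algebras via B\'ezout domains}, arXiv:2612.24879.

\bibitem[Rab12]{Rab12}
J.~Rabinoff, \emph{Tropical analytic geometry, Newton polygons, and tropical intersections}, Adv. Math. \textbf{229} (2012), 3192--3255.

\bibitem[Sch02]{Sch02}
P.~Schneider, \emph{Nonarchimedean functional analysis}, Springer Monographs in Mathematics, Springer, 2002.

\bibitem[Son26]{Son26}
J.~Song, \emph{Congruence spectra and geometric reconstruction of $\boldsymbol{T}$-algebras}, arXiv:2609.28495.

\bibitem[Tan26]{Tan26}
K.~Tanaka, \emph{Space of prime congruences in tropical geometry}, arXiv:2606.01726.

\end{thebibliography}

\end{document}
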